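\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathbb B}
\newcommand{\mj}{\mathcal J}
\newcommand{\mk}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\CC}{\mathcal C}
\newcommand{\MM}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\bv}{\mathbf v}
\newcommand{\eps}{\varepsilon}

\title{Wandering branching points in families of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blokh and Oversteegen showed that a cubic Julia set may have a branching point with an infinite orbit avoiding the critical points. Buff, Canela and Roesch gave a second proof. We show that such points occur in every algebraic family of polynomials of dimension at least two. A family of dimension $n$ contains polynomials with such points of any valences $v_1,\dots,v_m$, on disjoint orbits, as soon as $\sum(v_j-2)\le n-1$, and this bound is optimal. In any holomorphic family, these polynomials accumulate on the whole support of the $n$-th power of the bifurcation current. We also determine exactly which valences occur for real polynomials of a given degree. The first real examples have degree five.
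\end{abstract}

\maketitle

\section*{Notations}

\begin{itemize}
\item $\D_r$ is the disk $\{|z|<r\}$, $\D:=\D_1$ and $\T:=\R/\Z$.
\item $\mk_f$, $\mj_f$ and $G_f$ are the filled-in Julia set, the Julia set and the Green function (or potential) of a polynomial $f$.
\item $\PP_d$ is the space of monic centered polynomials of degree $d$, and $\CC_d\subset\PP_d$ is the compact set where $\mk_f$ is connected.
\item For $f\in\CC_d$, $\phi_f:\C\setminus\overline\D\to\C\setminus\mk_f$ is the B\"ottcher map tangent to the identity at infinity.
\end{itemize}

\section*{Introduction}

Let $f$ be a polynomial of degree $d\geq2$. A point is \emph{preperiodic} if its orbit is finite, \emph{prerepelling} if its orbit contains a repelling cycle, and \emph{precritical} if its orbit contains a critical point. We call it \emph{wandering} if it is neither preperiodic nor precritical. The polynomial is \emph{dendritic} if $\mj_f$ is a dendrite, that is, a locally connected continuum without simple closed curves.

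Let $\xi\in\mk_f$ and let $L$ be the component of $\mk_f$ containing $\xi$. The \emph{valence} of $\xi$ is the number of components of $L\setminus\{\xi\}$, and $\xi$ is a \emph{branching point} if its valence is at least $3$. Throughout, $\bv=(v_1,\dots,v_m)$ is a nonempty list of integers $v_j\geq 3$, and
\[e(\bv):=\sum_{j=1}^m(v_j-2).\]
We say that $f$ \emph{realizes} $\bv$ if it has wandering points of valences $v_1,\dots,v_m$ with pairwise disjoint orbits.

Thurston \cite{Th} proved that quadratic polynomials have no wandering branching point. In higher degree, bounds were found by Kiwi \cite{K1}, Blokh and Levin \cite{BL}, and Childers \cite{Ch}. They were extended to all polynomials as follows.

\begin{theorem}[Blokh--Childers--Levin--Oversteegen--Schleicher]\label{thm:bound}
If $f$ realizes $\bv$ and has $N$ non-repelling cycles, then $\mk_f$ contains at least $e(\bv)+N+1$ distinct critical points.
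\end{theorem}

This is the first inequality of \cite[Th.~1.2]{BCLOS}. It applies because the components of $\mk_f$ which are not preperiodic are points \cite{KvS,QY}. The first examples appeared in \cite{BO}.

\begin{theorem}[Blokh--Oversteegen]\label{thm:BO}
Some dendritic cubic polynomials have a wandering branching point.
\end{theorem}

Blokh, Curry and Oversteegen \cite{BCO1} showed that the corresponding cubic critical portraits are dense. Buff, Canela and Roesch \cite{BCR} reproved Theorem~\ref{thm:BO} by perturbing postcritically finite polynomials. These constructions control every critical point of the polynomial. Our goal is to show that having enough parameters suffices, whatever the family is.

\begin{theorem}\label{thm:alg}
Let $\Lambda\subset\PP_d$ be an irreducible algebraic variety of dimension $n$. If $e(\bv)\leq n-1$, the polynomials which realize $\bv$ are Zariski dense in $\Lambda$. If the elements of $\Lambda$ have at most $n$ distinct critical points, the dendritic ones among those polynomials are already Zariski dense.
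\end{theorem}

Theorem~\ref{thm:BO} is the case $\Lambda=\PP_3$. The bound $n-1$ is optimal for all $1\le n\leq d-1$. Indeed, the polynomials with at most $n$ distinct critical points form an algebraic set of dimension $n$, and Theorem~\ref{thm:bound} applies to them.

\begin{example}
For all $1\leq k\leq d-2$, some trinomial $z^d+az^k+b$ has a wandering branching point. There is a dendritic polynomial realizing $\bv$, with exactly $n$ critical points of prescribed multiplicities, if and only if $e(\bv)\leq n-1$.
\end{example}

Theorem~\ref{thm:alg} follows from a local result. The \emph{bifurcation current} \cite{DeM} of a holomorphic family $\{f_\lambda\}$ is $T:=dd^c\mathcal L$, where $\mathcal L(\lambda)$ is the sum of the potentials of the critical points of $f_\lambda$, counted with multiplicity.

\begin{theorem}\label{thm:local}
Let $\{f_\lambda\}$ be a holomorphic family of polynomials of degree $d$, parametrized by a complex manifold. If $e(\bv)\leq n-1$, every open set meeting the support of $T^n$ contains uncountably many $\lambda$ for which $f_\lambda$ realizes $\bv$. If the members of the family have at most $n$ distinct critical points, these $f_\lambda$ may be chosen dendritic.
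\end{theorem}

The method applies to real-analytic families as well. For real polynomials there are further obstructions, and we obtain a complete answer.

\begin{theorem}\label{thm:real}
For a real polynomial, the orbit of a wandering branching point never meets the orbit of its complex conjugate. So the grand orbits of such points come in conjugate pairs. There is a real polynomial of degree $d$ with exactly $m$ such pairs, of valences $v_1,\dots,v_m$, if and only if
\[d\geq 2e(\bv)+3.\]
It may then be chosen dendritic.
\end{theorem}

In particular, a real polynomial can have a wandering branching point in degree $5$, but not in degree $4$. We do not know whether Theorem~\ref{thm:local} has a converse in $\PP_d$, that is, whether every polynomial realizing $\bv$ lies in the support of $T^{e(\bv)+1}$.

The proof has three steps.
\begin{itemize}
\item We realize $\bv$ by a composition of $n$ unicritical polynomials of arbitrary degrees. The perturbation used here is a version, in terms of angles, of the exchange of the two critical points in \cite{BCR}. Passing to the limit through Carath\'eodory loops is also an idea of \cite{BCR}.
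\item We find this composition as a renormalization in the given family. We start from a theorem of Dujardin \cite{Du} and adapt the rescaling used by McMullen \cite{Mc2} and Gauthier \cite{Ga} to find Mandelbrot sets and their products.
\item We show that the valences are the same in the small and in the large Julia set. Related comparisons of external rays are made in \cite{LP,PZ}.
\end{itemize}

The key results are stated in \S\ref{sec:key}, and the three theorems are deduced from them in \S\ref{sec:exist}. Sections \ref{sec:conv} to \ref{sec:val} contain the proofs of the lemmas, and \S\ref{sec:keyprop} that of the Key Proposition.

\section{Definitions and key results}\label{sec:key}

From now on, $n=e(\bv)+1\geq2$. This is no restriction in Theorems \ref{thm:alg} and \ref{thm:local}, since we may append entries equal to $3$ to the list $\bv$.

\subsection{Laminations}

By a \emph{lamination} we mean a closed equivalence relation on $\T$ with finite, pairwise unlinked classes, which is invariant under multiplication by $d$ in the sense of \cite{BL}. A polynomial with connected Julia set and only repelling cycles has a canonical lamination, in which rays landing at a common point have equivalent angles \cite{K2}. For a dendritic polynomial, the classes are exactly the sets of angles landing at a point.

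Let $\kappa$ be the maximal number of classes, not reduced to a point, whose images are points and whose orbits are infinite and pairwise disjoint. For a dendritic polynomial, $\kappa$ is at most the number of critical values with infinite orbit. The following result is from \cite{BL}; see also \cite[Th.~2.1]{BCO2}.

\begin{theorem}[Blokh--Levin]\label{thm:BL}
Let $A^1,\dots,A^m$, $m\geq1$, be classes with at least three points, which are neither preperiodic nor precritical and have pairwise disjoint orbits. Then $\sum(|A^j|-2)\leq\kappa-1$.
\end{theorem}

\begin{corollary}\label{cor:BL}
Let $A^1,\dots,A^m$ be sets of at least three irrational angles, each contained in a class, with pairwise disjoint orbits and with $|d^kA^j|=|A^j|$ for all $k$. Then $\sum(|A^j|-2)\leq\kappa-1$. If equality holds, then for large $k$ each $d^kA^j$ is a whole class which is not precritical.
\end{corollary}

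\begin{proof}
The classes containing the $A^j$ have infinite orbits, so they eventually cease to be precritical. In each of their grand orbits, choose a non-precritical class containing an image of each of the $A^j$ concerned. These images are disjoint. Apply Theorem~\ref{thm:BL} to the chosen classes. The resulting inequality for the $A^j$ is strict if one class contains two images or an additional point.
\end{proof}

\subsection{Tame polynomials}

A polynomial is \emph{Misiurewicz} if all its critical points are prerepelling. It is then dendritic and its Julia set has zero area.

\begin{definition}
A polynomial $f\in\CC_d$ is \emph{tame} if it is a limit of Misiurewicz polynomials and if $\phi_g\to\phi_f$ uniformly on $\C\setminus\overline\D$ as $g\to f$ in $\CC_d$.
\end{definition}

\begin{lemma}[Convergence of B\"ottcher maps]\label{lem:conv}
The tame polynomials form a $G_\delta$ subset of $\PP_d$ which contains the Misiurewicz polynomials. They are dendritic.
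\end{lemma}

\subsection{The model family}

Fix integers $d_k\geq2$, $k\in\Z/n\Z$. Anything indexed by $\Z/n\Z$ is also regarded as an $n$-periodic sequence. Set $D_k:=d_0\cdots d_{k-1}$ for $k\geq0$, and $D:=D_n$. For $t=(t_k)\in\C^n$, set
\[F_{t,k}(z):=z^{d_k}+t_{k+1}\quad\text{and}\quad P_t:=F_{t,n-1}\circ\dots\circ F_{t,0}\in\PP_D.\]
The polynomial $P_t$ has at most $n$ critical values. Let $\MM$ be the set of $t$ for which $P_t$ is Misiurewicz. \emph{Plane $k$} is the dynamical plane of $F_{t,k+n-1}\circ\dots\circ F_{t,k}$. The map $F_{t,k}$ goes from plane $k$ to plane $k+1$ and multiplies potentials and external angles by $d_k$.

Set $R(t):=\max_k|t_{k+1}|^{1/d_k}$ and let $\B$ be the closed polydisk $\{R(t)\leq3\}$. If $|z|\geq2R(t)$, then $|F_{t,k}(z)|\geq\frac34|z|^{d_k}$. Iterating this inequality shows that
\begin{equation}\label{eq:escape}
\text{if $R(t)\geq3$, some $t_k$ has potential greater than $1$ in plane $k$.}
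\end{equation}

\subsection{Admissible configurations}

Let $\OO$ be the open set of $\theta=(\theta_k)\in(1/3,2/3)^n$ such that $d_k\cdots d_{k+r-1}\theta_k\neq\theta_{k+r}$ in $\T$, for all $k$ and all $0<r<n$. The number $\theta_k$ will be an external angle of $t_k$. A \emph{sector at time $k$} is the closure of a component of $\{y\in\T~;~d_ky\neq\theta_{k+1}\}$. It is an arc of length $1/d_k$.

A \emph{configuration} is a pair $(\theta,x)$, where $\theta\in\OO$ and $x$ is a collection of angles $x^j_a\in\T$, with $1\leq j\leq m$ and $1\leq a\leq v_j$. The $x^j_a$ are the \emph{vertices} of \emph{polygon $j$}. They need not be distinct. Set
\[A^j_k:=\{D_kx^j_a~;~1\leq a\leq v_j\}.\]
A \emph{collision} of polygon $j$ at time $k\geq1$ is a pair $(j,k)$ such that $\theta_k\in A^j_k$.

\begin{definition}
A configuration is \emph{admissible} if all the $\theta_k$ belong to $\Z[1/D]$ and:
\begin{itemize}
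\item[(A1)] each $A^j_k$ lies in a sector at time $k$, and contains both or neither of its endpoints;
\item[(A2)] each polygon $j$ has a last collision, at a time $N_j$, and $A^j_{N_j}$ is a single point;
\item[(A3)] two distinct collisions have times congruent modulo $n$ if and only if both are last collisions.
\end{itemize}
We denote by $\mathcal X$ the closure of the set of admissible configurations in $\OO\times\T^{v_1+\dots+v_m}$.
\end{definition}

\begin{proposition}[Key proposition]\label{prop:key}
The space $\mathcal X$ is nonempty, and the following properties hold on a dense $G_\delta$ subset:
\begin{enumerate}
\item $|A^j_k|=v_j$ for all $j$ and $k$;
\item $D^kx^j_a\neq D^{k'}x^l_b$ for all $j\neq l$, all $a,b$ and all $k,k'\geq0$;
\item each vertex has a dense orbit under multiplication by $D$.
\end{enumerate}
\end{proposition}

\begin{lemma}[Realization of configurations]\label{lem:realiz}
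There is a compact set $\mathcal I\subset\T^n\times\B$ with the following property. If $(\theta,x)$ is admissible, the fiber $\mathcal I_\theta$ is a nonempty subset of $\MM$. For $t\in\mathcal I_\theta$ and each $j$, the rays of $P_t$ with angles in $A^j_0$ land at a common point.
\end{lemma}

\subsection{Regular families}

\begin{definition}
A \emph{regular family} is a real-analytic germ $\lambda\mapsto f_\lambda\in\PP_d$ at $0\in\C^n$, together with an integer $\ell\geq1$, points $a_k(\lambda)$ and repelling periodic points $\alpha_k(\lambda)$, $k\in\Z/n\Z$, depending real-analytically on $\lambda$, such that:
\begin{itemize}
\item[(R1)] the local degree $d_k$ of $f_\lambda^{\circ\ell}$ at $a_k(\lambda)$ is at least $2$ and does not depend on $\lambda$;
\item[(R2)] $\lambda\mapsto\bigl(f_\lambda^{\circ\ell}(a_k(\lambda))-\alpha_k(\lambda)\bigr)_k$ is a local diffeomorphism fixing $0$;
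\item[(R3)] for $\lambda=0$, the $a_k$ are distinct, and none of them is in the strict forward orbit of a critical point or of some $a_l$.
\end{itemize}
\end{definition}

The degrees $d_k$ determine a model family.

\begin{lemma}[Density of regular families]\label{lem:regular}
For a holomorphic family in $\PP_d$, every open set meeting the support of $T^n$ contains a germ of submanifold of dimension $n$ on which the family is regular, and on which the orbits of the $a_k(\lambda)$ contain $n$ distinct critical points.
\end{lemma}

\begin{lemma}[Copies of the model family]\label{lem:copies}
Let $\{f_\lambda\}$ be regular and let $V$ be a neighborhood of $0$. There are a continuous injection $\B\ni t\mapsto\lambda(t)\in V$, an integer $p$ and a continuous family of polynomial-like restrictions $g_t$ of $f_{\lambda(t)}^{\circ p}$, with filled-in Julia sets $K_t$, such that:
\begin{enumerate}
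\item every Misiurewicz polynomial of the model family is hybrid equivalent to some $g_t$;
\item the orbit of each $a_k(\lambda(t))$ contains a critical value of $g_t$;
\item the sets $f_{\lambda(t)}^{\circ i}(K_t)$, $0\leq i<p$, are pairwise disjoint;
\item if the complex conjugate of $a_0(0)$ is a critical point of $f_0$ lying on none of the orbits of the $a_k(0)$, these sets avoid the complex conjugate of $K_t$.
\end{enumerate}
\end{lemma}

We use the following property of straightening \cite[Ch.~II, \S7]{DH}. It holds because the straightening maps may be chosen locally uniformly quasiconformal.
\begin{itemize}
\item[(QC)] In a continuous family of polynomial-like maps, suppose that $g_i\to g$ and that $g_i$ is hybrid equivalent to $Q_i\in\CC_D$, with $Q_i\to Q$. Then $g$ and $Q$ are quasiconformally conjugate near their filled-in Julia sets.
\end{itemize}

\begin{lemma}[Conservation of valence]\label{lem:val}
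Let $P\in\PP_D$ be dendritic. Let $h$ be a quasiconformal conjugacy, near $\mj_P$, from $P$ to a polynomial-like restriction of an iterate of a polynomial $f$. Suppose that exactly $v$ rays of $P$ land at $\zeta$ and that their angles have dense orbits. Then $h(\zeta)$ has valence $v$ for $f$.
\end{lemma}

\section{Existence of wandering branching points}\label{sec:exist}

In this section we assume the results of \S\ref{sec:key}. We shall use twice that, if $\mathcal R$ is a compact subset of a product and $\mathcal G$ is open (respectively $G_\delta$), then the set of points whose fiber in $\mathcal R$ lies in $\mathcal G$ is open (respectively $G_\delta$).

\subsection{In the model family}

Call $t\in\overline\MM$ \emph{good} if $P_t$ is dendritic and realizes $\bv$ by points all of whose external angles have dense orbits.

\begin{proposition}\label{prop:model}
Every $G_\delta$ set $\mathcal G\supset\MM$ contains a good parameter.
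\end{proposition}

\begin{proof}
By Lemma~\ref{lem:conv}, we may assume that $P_t$ is tame for all $t\in\mathcal G$. The condition $\mathcal I_\theta\subset\mathcal G$ defines a $G_\delta$ subset of $\mathcal X$, which is dense by Lemma~\ref{lem:realiz}. Since $\mathcal X$ is locally compact, Baire's theorem gives a configuration $(\theta,x)$ satisfying this condition and the three properties of Proposition~\ref{prop:key}.

Approximate it by admissible configurations, with first coordinates $\theta^i$, and choose $t^i\in\mathcal I_{\theta^i}$. A subsequence converges to some $t\in\mathcal I_\theta\cap\overline\MM$. Then $P_t$ is tame, so it is dendritic and $\phi_{P_{t^i}}\to\phi_{P_t}$ uniformly up to the unit circle. Hence the rays of $P_t$ with angles in $A^j_0$ land at a common point. For $P_t$ we have $\kappa\leq n=e(\bv)+1$. So equality holds in Corollary~\ref{cor:BL}, and high iterates of the $m$ landing points have the required properties.
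\end{proof}

\subsection{In a regular family}

\begin{proposition}\label{prop:reg}
In the setting of Lemma~\ref{lem:copies}, for uncountably many $u\in\B$, the polynomial $f_{\lambda(u)}$ realizes $\bv$ by points of $K_u$. These polynomials may be chosen dendritic if
\begin{equation}\label{eq:all}
\text{$f_\lambda$ is Misiurewicz whenever all the $a_k(\lambda)$ are prerepelling.}
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal R$ be the closure of the set of pairs $(t,u)\in\MM\times\B$ such that $P_t$ is hybrid equivalent to $g_u$. It is compact and projects onto $\overline\MM$. By (QC), $P_t$ and $g_u$ are quasiconformally conjugate for all $(t,u)\in\mathcal R$.

Let $Y$ be the set of $u$ such that $(t,u)\in\mathcal R$ for some good $t$. Under \eqref{eq:all}, we also require that $f_{\lambda(u)}$ be tame. For $u\in Y$, the conjugacy provides $m$ points of $K_u$ which are wandering for $g_u$, hence for $f_{\lambda(u)}$. Their valences are the $v_j$ by Lemma~\ref{lem:val}, and their orbits are disjoint by Lemma~\ref{lem:copies}(3).

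Suppose that $Y$ is at most countable. Let $\mathcal G$ be the $G_\delta$ set of $t$ such that every $u$ with $(t,u)\in\mathcal R$ lies outside $Y$ and, under \eqref{eq:all}, has $f_{\lambda(u)}$ tame. We claim that $\mathcal G\supset\MM$. Let $t\in\MM$ and $(t,u)\in\mathcal R$. Then $u\notin Y$, because $P_t$ has no wandering branching point by Theorem~\ref{thm:BL}. Under \eqref{eq:all}, $f_{\lambda(u)}$ is Misiurewicz by Lemma~\ref{lem:copies}(2), hence tame. This proves the claim.

So $\mathcal G$ contains a good $t$. Any $u$ with $(t,u)\in\mathcal R$ then lies both inside and outside $Y$, a contradiction.
\end{proof}

\subsection{Proof of Theorems \ref{thm:alg} and \ref{thm:local}}

A holomorphic family is locally affinely conjugate to a family in $\PP_d$. So Theorem~\ref{thm:local} follows from Lemma~\ref{lem:regular} and Proposition~\ref{prop:reg}. If there are at most $n$ distinct critical points, they all lie on the orbits of the $a_k$, and \eqref{eq:all} holds.

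For Theorem~\ref{thm:alg}, let $q$ be any polynomial function which vanishes on the singular locus of $\Lambda$ but not on all of $\Lambda$. It suffices to show that $T^n\neq0$ on the Stein manifold $\Lambda':=\Lambda\setminus\{q=0\}$. The function $\mathcal L\geq0$ is continuous, plurisubharmonic and proper on $\PP_d$ (see \cite{BH}). Fix $f_0\in\Lambda'$ and set
\[M:=\mathcal L(f_0)+2\quad\text{and}\quad u:=M-1+\eps\log|q|.\]
For small $\eps>0$, we have $u(f_0)>\mathcal L(f_0)$, and $u<M$ on $\{\mathcal L\leq M\}$. The open set $\{\mathcal L<\min(u,M)\}$ contains $f_0$ and is relatively compact in $\Lambda'$, and $\mathcal L=u$ on its boundary. If $T^n$ vanished, the comparison principle \cite{BT} would give $u\leq\mathcal L$ on this set, which is false. \qed

\subsection{Proof of Theorem \ref{thm:real}}

\subsubsection*{Conjugate pairs}
Let $f$ be real and let $\xi$ be a wandering branching point with $f^{\circ a}(\xi)=f^{\circ b}(\bar\xi)$. Conjugating this relation gives $f^{\circ2a}(\xi)=f^{\circ(a+b)}(\bar\xi)=f^{\circ2b}(\xi)$. So $a=b$ and $f^{\circ a}(\xi)$ is real. We may thus assume that $\xi$ is real and lies in a periodic component of $\mk_f$. This component is the filled-in Julia set of a symmetric polynomial-like restriction of an iterate of $f$. Straightening it symmetrically, we may assume that $\mk_f$ is connected.

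Complex conjugation induces a reflection $\iota$ of the circle of external angles, which commutes with multiplication by $d$. Its two fixed points therefore have finite orbits. The other rays lie in the upper or in the lower half-plane. A finite number of rays, at least three, land at $f^{\circ k}(\xi)$ (see \cite[Th.~6.6]{Mc1} and \cite{K1}). They form a symmetric set containing no fixed point of $\iota$, so at least two lie in each half-plane.

Let $I_k$ be the smallest arc of the upper half-circle containing the angles of the upper ones. Rays landing at distinct points are unlinked, and each $f^{\circ k}(\xi)$ also has lower rays. So the $I_k$ are pairwise disjoint, and $0<|I_k|\to0$. Near $f^{\circ k}(\xi)$, the map $f$ is a homeomorphism preserving $\R$, so it sends all upper rays to the same half-plane. Hence $|I_{k+1}|\geq d|I_k|$ as soon as $|I_k|<1/(2d)$. This is a contradiction.

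\subsubsection*{Necessity}
Applied to the $2m$ orbits, Theorem~\ref{thm:bound} gives $d\geq2e(\bv)+2$. Suppose that equality holds. By the same theorem, $\mk_f$ is connected and all cycles are repelling. The lamination of $f$ is invariant under $\iota$, and $\kappa\geq d-1$ by Corollary~\ref{cor:BL}. So there are exactly $d-1$ critical classes, and the image of each is a single angle with infinite orbit. Since $d-1$ is odd, one of these classes is preserved by $\iota$. Its image is a fixed point of $\iota$ and has a finite orbit, a contradiction.

\subsubsection*{Sufficiency}
Assume that $d\geq2n+1$. Set
\[\mu:=d^{1/(d-1)}\quad\text{and}\quad f_0(z):=z^d+\frac{d\mu}{d-1}z.\]
The critical points of $f_0$ are simple and satisfy $c^{d-1}=-\mu/(d-1)$. At least $n$ of them, say $a_0,\dots,a_{n-1}$, lie in the upper half-plane. For each critical point $c$, we have
\[f_0(c)=\mu c,\quad f_0(\mu c)=0\quad\text{and}\quad f_0'(\mu c)=-\mu^d.\]
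The fixed point $0$ is repelling. For $b\in\C^{d-1}$ small, let $Q_b(z):=f_0(z)+\sum_{r=1}^{d-1}b_rz^r$. Let $\chi_c(b)$ be the image under $Q_b^{\circ2}$ of the critical point near $c$. Then
\[\frac{\partial\chi_c}{\partial b_r}(0)=(\mu^r-\mu^d)c^r.\]
By Vandermonde's formula, $\chi=(\chi_c)$ is a local biholomorphism.

Define $b(\lambda)$ by $\chi_{a_k}=\lambda_k$, $\chi_{\bar a_k}=\bar\lambda_k$, and $\chi_c=0$ for the other critical points. Since $\chi_{\bar c}(\bar b)=\overline{\chi_c(b)}$, the polynomial $Q_{b(\lambda)}$ is real. After centering by a real translation, we obtain a regular family with $\ell=2$ and $d_k=2$. It satisfies \eqref{eq:all} and the hypothesis of Lemma~\ref{lem:copies}(4).

Proposition~\ref{prop:reg} now gives a real dendritic polynomial with $m$ distinct conjugate pairs, of valences $v_1,\dots,v_m$. For this polynomial, $\kappa\leq2n=2e(\bv)+2$. By Theorem~\ref{thm:BL}, there is no further pair. \qed

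\section{Convergence of B\"ottcher maps}\label{sec:conv}

We prove Lemma~\ref{lem:conv}, which extends two lemmas of \cite{BCR}. The points of continuity of a map between metric spaces form a $G_\delta$ set, so the tame polynomials do too.

Let $f$ be tame and let $f_i\to f$ be Misiurewicz. The $\phi_{f_i}$ extend to continuous surjections $\C\setminus\D\to\C$, and so does their uniform limit $\phi_f$. Hence $\mk_f=\mj_f$ is a locally connected full continuum without interior, that is, a dendrite.

Now let $f$ be Misiurewicz. It expands an orbifold metric near $\mj_f$ \cite[\S19]{Mi}. This gives $\delta_0>0$ and a sequence $\eps_N\to0$ such that:
\begin{itemize}
\item[(S)] a connected set mapped by $f^{\circ N}$ into a disk of radius $\delta_0$ centered on $\mj_f$ has diameter at most $\eps_N$.
\end{itemize}
Fix $0<\delta<\delta_0/4$, and $N$ with $\eps_N<\delta$. Fix $r>1$ such that $|\phi_f(su)-\phi_f(u)|<\delta$ for $|u|=1$ and $1\leq s\leq r$. Set $r_i:=r^{1/d^{iN}}$. If $g\in\CC_d$ is close enough to $f$, then:
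\begin{itemize}
\item $|\phi_g-\phi_f|<\delta$ on $\{|z|\geq r_1\}$;
\item a connected set mapped by $g^{\circ N}$ into a disk of radius $3\delta$ centered on $\mj_f$ has diameter less than $\delta$, by (S).
\end{itemize}
We claim that $|\phi_g(su)-\phi_f(u)|<3\delta$ for $|u|=1$ and $r_i\leq s\leq r$. For $i=1$, this holds with $2\delta$. If it holds for $i$, the arc $\phi_g([r_{i+1},r_1]u)$ has diameter less than $\delta$ by the second property. Its endpoint $\phi_g(r_1u)$ is within $2\delta$ of $\phi_f(u)$, so the claim holds for $i+1$. Therefore $|\phi_g-\phi_f|<4\delta$ on $\C\setminus\overline\D$, and $f$ is tame. \qed

\section{Realization of configurations}

We prove Lemma~\ref{lem:realiz}. A polynomial whose critical points all escape is \emph{visible} if each critical value lies on an unbroken ray segment coming from infinity, and each critical point of local degree $r$ is the endpoint of exactly $r$ such segments. The sets of angles attached in this way to the critical points form the \emph{critical portrait}. We use the following result \cite[\S5]{K3}, which refines the realization theorem of \cite{BFH}.

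\begin{theorem}[Kiwi]\label{thm:kiwi}
Let $Q_i\in\PP_D$ be visible polynomials converging to $Q\in\CC_D$. Suppose that their critical portraits converge to a critical portrait $\Theta$ formed by strictly preperiodic angles. Then $Q$ is Misiurewicz and, for each set of $\Theta$, the corresponding rays of $Q$ land at a common point.
\end{theorem}

\subsection{Escaping parameters}

Let $B_k$ be the B\"ottcher coordinate of plane $k$, tangent to the identity at infinity. For $\theta\in\OO$ and $h>0$, say that $t$ has \emph{data} $(\theta,h)$ if
\[B_k(t_k)=\tau_k:=\exp(d_{k-1}h+2\pi{\rm i}\theta_k)\quad\text{for all }k.\]
Then $0$ has potential $h$ in every plane, and $B_k$ is univalent above this potential.

All data occur. Suppose first that $h$ is large and that $t$ lies in the polydisk $|t_k-\tau_k|\leq|\tau_k|/2$. For $|z|\geq{\rm e}^{2h}/2$ we have $F_{t,k}(z)=z^{d_k}(1+O({\rm e}^{-2h}))$, and so $B_k(z)/z=1+O({\rm e}^{-2h})$. Thus $t\mapsto(\tau_kt_k/B_k(t_k))_k$ maps the polydisk continuously to itself. A fixed point has data $(\theta,h)$. Next, perform the Branner--Hubbard stretching \cite{BH} simultaneously in all planes. It conjugates each $F_{t,k}$ to a map of the same form, preserves angles, and multiplies potentials by any given positive number.

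If $t$ has data $(\theta,h)$, then $P_t$ is visible. Indeed, let $0\leq k<n$. In plane $k$, the $d_k$ ray segments whose angles satisfy $d_ky=\theta_{k+1}$ end at $0$. The critical values of $F_{t,k-1}\circ\dots\circ F_{t,0}$ have potentials greater than $h$ and angles $d_i\cdots d_{k-1}\theta_i$, $1\leq i\leq k$. Since $\theta\in\OO$, they avoid this star of segments. So the star lifts homeomorphically to plane $0$, and the centers of all these lifts are the critical points of $P_t$. The angles of a lift are obtained by successive pullbacks into sectors. The critical portrait $\Theta(\theta)$ therefore depends only on $\theta$, and continuously so on $\OO$.

Let $\mathcal I$ be the set of limits of sequences $(\theta^i,t^i)$, where $t^i$ has data $(\theta^i,h_i)$ and $h_i\to0$. By \eqref{eq:escape}, it is a compact subset of $\T^n\times\B$ with nonempty fibers over $\OO$. Potentials are continuous, so $P_t\in\CC_D$ for $(\theta,t)\in\mathcal I$.

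\subsection{Landing of the polygons}

Let $(\theta,x)$ be admissible and let $t\in\mathcal I_\theta$. The angles of $\Theta(\theta)$ are nonzero elements of $\Z[1/D]/\Z$, so they are strictly preperiodic. By Theorem~\ref{thm:kiwi}, $t\in\MM$, and in plane $k$ the rays with $d_ky=\theta_{k+1}$ land at a common point. They have the same image, so this point is $0$.

These rays cut plane $k$ into $d_k$ regions, one for each sector. The part of the Julia set lying in the closure of a region is mapped by $F_{t,k}$ homeomorphically onto the Julia set of plane $k+1$. By (A1), for every $N$, the rays with angles in $A^j_0$ land in a set $Y_N$ which $P_t^{\circ N}$ maps homeomorphically onto $\mj_{P_t}$. Cover $\mj_{P_t}$ by a finite number $C$ of subcontinua of diameter less than $\delta_0$. By (S), the connected set $Y_N$ has diameter at most $C\eps_N$. So the landing points coincide. \qed

\section{Regular families}

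\subsection{Rescaling}\label{sec:rescale}

Consider a real-analytic family satisfying (R2). Let $q$ be a common period of the $\alpha_k$, and let $\rho_k(\lambda)$ be the derivative of $f_\lambda^{\circ q}$ at $\alpha_k(\lambda)$. Let $\psi_{k,\lambda}$ be the entire linearizing map:
\[\psi_{k,\lambda}(w)=\alpha_k(\lambda)+w+O(w^2),\qquad f_\lambda^{\circ q}\circ\psi_{k,\lambda}(w)=\psi_{k,\lambda}(\rho_k(\lambda)w).\]
By (R2), we may choose coordinates such that $f_\lambda^{\circ\ell}(a_k(\lambda))=\psi_{k,\lambda}(\lambda_k)$. Given real-analytic functions $w_k(\lambda)$ and positive integers $\nu_k$ and $N$, define $X=(X_k)$ by
\[X_k(\lambda):=\rho_k(\lambda)^{\nu_kN}\lambda_k-w_k(\lambda).\]
Use the variables $y_k:=\rho_k(0)^{\nu_kN}\lambda_k$. For bounded $y$, the parameter $\lambda$ and its derivative in $y$ are exponentially small in $N$. Hence, as $N\to\infty$,
\[\bigl(\rho_k(\lambda)/\rho_k(0)\bigr)^{\nu_kN}\to1\quad\text{and}\quad X_k\to y_k-w_k(0),\]
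in the $C^1$ topology on compact sets. So, for large $N$, the map $X$ has a smooth inverse branch on the unit polydisk, on which $y_k=X_k+w_k(0)+o(1)$.

\subsection{Density of regular families}

We prove Lemma~\ref{lem:regular}. Critical points can be followed holomorphically outside a proper analytic subset, which $T^n$ does not charge. Dujardin \cite{Du} proved that every point of the support of $T^n$ is accumulated by parameters at which $n$ critical points fall transversally onto repelling cycles. Restricting to a submanifold of dimension $n$, we obtain a holomorphic family satisfying (R2), with critical points $c_k$ in place of the $a_k$. We now move the base point to obtain (R1) and (R3).

Fix $r$ with $d^r>2^{d-1}(d-1)$. There is a nonzero holomorphic germ $\Delta(\lambda)$ such that, where $\Delta\neq0$, the roots of the polynomials
\[f_\lambda^{\circ(r+\ell)}(z)-f_\lambda^{\circ\ell}(c_k(\lambda))\]
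are locally holomorphic, with constant multiplicities.

Choose $w_k(0)\neq0$ in a disk centered at $0$ on which $\psi_{k,0}$ is univalent, so that the points $\psi_{k,0}(w_k(0))$ lie on $n$ distinct repelling cycles. Write their continuations as $\beta_k(\lambda)=\psi_{k,\lambda}(w_k(\lambda))$.

Give the variable $\lambda_k$ the weight $\nu_k\log|\rho_k(0)|$, and choose the $\nu_k$ so that the series $\Delta$ has a single monomial of least weight. This is possible because the positive weights with this property form a nonempty open cone. Let $\lambda^*$ be the zero of $X$ given by \S\ref{sec:rescale}. As $N\to\infty$, we have $\lambda_k^*\sim w_k(0)\rho_k(0)^{-\nu_kN}$. So this monomial dominates, and $\Delta(\lambda^*)\neq0$ for large $N$. At $\lambda^*$, the point $f_\lambda^{\circ\ell}(c_k)$ is mapped to $\beta_k$ with local degree $1$. It does so transversally, because $X$ is a local diffeomorphism.

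For $f:=f_{\lambda^*}$, the point $c_k$ is not periodic. An orbit segment leading to it therefore meets each critical point at most once. So the local degree of $f^{\circ r}$ on $f^{-r}(c_k)$ is at most $2^{d-1}$, and this set has more than $d-1$ points. Each critical orbit contains at most one of them. Choose $a_k\in f^{-r}(c_k)$ on no critical orbit. The $a_k$ are not periodic and fall on distinct cycles, so (R3) holds.

Since $\Delta(\lambda^*)\neq0$, the point $a_k$ has a holomorphic continuation at which $f_\lambda^{\circ(r+\ell)}$ has constant local degree. It is then the only critical point of $f_\lambda^{\circ(r+\ell)}$ near $a_k$. The preimages of $c_k(\lambda)$ under $f_\lambda^{\circ r}$ are such critical points, so $f_\lambda^{\circ r}(a_k(\lambda))=c_k(\lambda)$. After increasing $\ell$, and taking for $\alpha_k$ the appropriate point of the cycle of $\beta_k$, the family is regular at $\lambda^*$. The $c_k$ are distinct near $\lambda^*$, since they fall on distinct cycles at $\lambda^*$. \qed

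\subsection{Copies of the model family}

We prove Lemma~\ref{lem:copies}.

\subsubsection*{The polynomial-like maps}
The image of $\psi_{k,0}$ contains $\mj_{f_0}$, and its critical values lie in the strict forward orbits of critical points. By (R3), there is a real-analytic function $w_k$ with
\[\psi_{k,\lambda}(w_k(\lambda))=a_{k+1}(\lambda)\quad\text{and}\quad b_k:=\psi'_{k,0}(w_k(0))\neq0.\]
By (R1), $f_\lambda^{\circ\ell}(a_k(\lambda)+z)=\psi_{k,\lambda}(\lambda_k+z^{d_k}u_k(\lambda,z))$, where $u_k$ is continuous and $u_k(0,0)\neq0$. Taking $\nu_k=1$, we get
\begin{equation}\label{eq:block}
f_\lambda^{\circ(\ell+Nq)}(a_k(\lambda)+z)=\psi_{k,\lambda}\bigl(w_k(\lambda)+X_k(\lambda)+\rho_k(\lambda)^Nz^{d_k}u_k(\lambda,z)\bigr).
\end{equation}
Choose nonzero numbers $s_k$, $k\in\Z/n\Z$, with $s_{k+1}=b_ku_k(0,0)\rho_k(0)^Ns_k^{d_k}$. Going around the cycle gives $s_k=C_ks_k^D$, where $C_k\to\infty$ as $N\to\infty$. So solutions exist and tend to $0$.

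For $t\in\B$, define $\lambda=\lambda(t)$ by $X_k(\lambda)=s_{k+1}t_{k+1}/b_k$. For large $N$, this is a continuous injection into $V$. By \eqref{eq:block},
\[\widetilde F_{t,k}(z):=\frac{f_\lambda^{\circ(\ell+Nq)}(a_k(\lambda)+s_kz)-a_{k+1}(\lambda)}{s_{k+1}}\longrightarrow F_{t,k}(z)\]
as $N\to\infty$, uniformly for $t\in\B$ and bounded $z$.

For $\sigma\in[0,1]$, let $g_{\sigma,t}$ be the composition of the $n$ maps $(1-\sigma)F_{t,k}+\sigma\widetilde F_{t,k}$, so that $g_{0,t}=P_t$. For large $N$, the $k$-th factor has local degree $d_k$ at $0$, and hence no other critical point in a given disk. Fix $r$ such that, for all $t\in\B$, the disk $\D_{r/2}$ contains $P_t^{-1}(\overline\D_r)$ and the critical values of $P_t$. For large $N$, each $g_{\sigma,t}$ restricts to a polynomial-like map of degree $D$ from a subset of $\D_{r/2}$ onto $\D_r$. Its critical values are the images $\omega_k(\sigma,t)$ of $0$ under the factors of indices $k,\dots,n-1$. By \eqref{eq:escape} and compactness, one of them escapes when $t\in\partial\B$.

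Let $p:=n(\ell+Nq)$, and let $g_t$ be $g_{1,t}$ expressed in the original coordinate. Then (2) holds.

\subsubsection*{Proof of (1)}
Let $t^0\in\MM$. Choose $a<b$ such that $P_{t^0}^{\circ a}$ and $P_{t^0}^{\circ b}$ agree at all critical values. On the relatively open subset of $[0,1]\times\B$ where the first $b$ iterates of the $\omega_k$ stay in $\D_r$, set
\[H_\sigma(t):=\bigl(g_{\sigma,t}^{\circ b}(\omega_k)-g_{\sigma,t}^{\circ a}(\omega_k)\bigr)_k\in\C^n.\]
The zero set $Z$ of $H$ is compact and avoids $[0,1]\times\partial\B$.

The polynomials of $\PP_D$ whose critical values satisfy this relation form an algebraic subset of the compact set $\CC_D$, hence a finite set. So only finitely many straightenings occur on $Z$. By (QC), the quasiconformal conjugacy class of $g_{\sigma,t}$ is locally constant on $Z$. The subset $Z_0$ where it is the class of $P_{t^0}$ is therefore open and closed in $Z$.

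Choose a neighborhood $W$ of $Z_0$ whose closure lies in the domain of $H$ and meets $Z$ only in $Z_0$. By homotopy invariance, the Brouwer degree of $H_\sigma$ over $0$, on the slice $W_\sigma$, does not depend on $\sigma$. It is positive for $\sigma=0$, since $H_0$ is holomorphic and its zero set in $W_0$ is compact and contains $t^0$. So $Z_0$ contains a point $(1,t)$. The conjugacy between $P_{t^0}$ and $g_t$ is hybrid, because $\mk_{P_{t^0}}$ has zero area.

\subsubsection*{Proof of (3) and (4)}
As $N\to\infty$, the sets $K_t$ converge uniformly to $a_0(0)$. The first $p$ iterates of a point of $K_t$ split into $n$ blocks. In block $k$, the point first follows the orbit of $a_k(0)$ for $\ell$ steps. After $iq$ further steps, $0\leq i\leq N$, it is at $\psi_{k,\lambda}(\rho_k(\lambda)^{i-N}w)$, with $w$ close to $w_k(0)$. This is uniformly close to $\psi_{k,0}(\rho_k(0)^{i-N}w_k(0))$. The latter points lie on a backward orbit of $a_{k+1}(0)$ which is independent of $N$ and converges to the cycle of $\alpha_k(0)$.

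Let $S$ consist of the points $a_1(0),\dots,a_{n-1}(0)$, the strict forward orbits of all the $a_k(0)$, and these $n$ strict backward orbits. The set $S$ is compact, and $a_0(0)\notin S$ by (R3). For large $N$, the sets $f_{\lambda(t)}^{\circ i}(K_t)$ with $0<i<p$ lie arbitrarily close to $S$, so they avoid $K_t$. Since $K_t$ is invariant under $f_{\lambda(t)}^{\circ p}$, this proves (3).

By (R3), the strict backward orbits contain no critical point. So, under the hypothesis of (4), the conjugate of $a_0(0)$ lies outside $S\cup\{a_0(0)\}$, and (4) follows in the same way. \qed

\section{Conservation of valence}\label{sec:val}

We prove Lemma~\ref{lem:val}. Set $K:=h(\mj_P)$. The component of $\mk_f$ containing $K$ is invariant under the iterate considered, so it is the filled-in Julia set of a polynomial-like restriction of this iterate. After straightening, we may assume that $f\in\CC_d$ and that $h$ conjugates $P$ to $f$ itself.

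Shrink the domain of $h$, extend it to a homeomorphism of $\C$, and set
\[\Phi:=h\circ\phi_P:\C\setminus\overline\D\to\C\setminus K.\]
Fix $r>1$ close to $1$ and set $U_k:=K\cup\Phi(\{1<|z|<r^{1/D^k}\})$. In the coordinate $\Phi$, the covering $f^{\circ k}:U_k\setminus K\to U_0\setminus K$ is $z\mapsto z^{D^k}$. Lifts are taken with respect to these coverings. Lifts of arcs of rays or equipotentials of $f$ are again such arcs.

\subsection{Comparing the angles}

Let $E$ be the set of angles of the rays of $f$ which land on $K$. It is nonempty, since $K$ contains repelling periodic points. Under a Riemann map, a curve which lands corresponds to a curve which lands. So, in the coordinate $\Phi$, the ray of angle $x\in E$ lands on the unit circle, at an angle $\pi(x)$. Rays are disjoint, so $\pi$ weakly preserves the cyclic order.

If $x\in E$ and $Dy=\pi(x)$, lifting the tail of the ray gives $x'\in E$ with $dx'=x$ and $\pi(x')=y$. Thus $\pi(E)$ is dense, and $\pi$ extends to a continuous nondecreasing map $\T\to\T$ of degree one.

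Let $I=[y^-,y^+]$ be an arc with distinct endpoints. A \emph{cap} over $I$ consists of two ray tails, with angles $x^\pm\in E$ such that $\pi(x^\pm)=y^\pm$, joined by the equipotential arc with angles $[x^-,x^+]$. Its \emph{width} is the length of $[x^-,x^+]$. It does not meet the rays with $\pi(x)\notin I$. So, in the coordinate $\Phi$, it is a crosscut separating the interior of $I$ from infinity.

\begin{lemma}\label{lem:cap}
Some cap is contained in $U_0$.
\end{lemma}

\begin{proof}
Only finitely many fibers of $\pi$ have length at least $1/d$. Choose a cycle of multiplication by $D$ over which all fibers are shorter. Let $I_0$ be a small arc around a point of the cycle, with endpoints in $\pi(E)$, and let $I_k$ be its pullbacks along the cycle. If $I_0$ is small enough, every $\pi^{-1}(I_k)$ has length less than $1/d$.

Take a cap $\Gamma_0$ over $I_0$, with angles $x_0^\pm$. Lifting the tails gives angles $x_k^\pm\in E$ above the endpoints of $I_k$, with $dx^\pm_k=x^\pm_{k-1}$. The arc $[x_k^-,x_k^+]$ is shorter than $1/d$, so it maps homeomorphically onto $[x_{k-1}^-,x_{k-1}^+]$. Hence some cap $\Gamma_k$ over $I_k$ is mapped homeomorphically onto $\Gamma_0$ by $f^{\circ k}$.

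Split $\Gamma_0$ into two tails contained in $U_0$ and a compact middle arc. The corresponding tails of $\Gamma_k$ lie in $U_k$, and the $U_k$ shrink to $K$. The middle arc of $\Gamma_k$ has constant hyperbolic length in $\C\setminus\mk_f$, and its endpoints approach $K$. So its Euclidean diameter tends to $0$, and $\Gamma_k\subset U_0$ for large $k$.
\end{proof}

\subsection{Counting the rays}

Fix a cap $\Gamma\subset U_0$ over an arc $I$, and let $y$ be an external angle of $\zeta$. For infinitely many $k$, the angle $D^ky$ is interior to $I$. For each such $k$, one lift of $\Gamma$ under $f^{\circ k}$ is a cap over an arc having $y$ in its interior. Its width is $d^{-k}$ times that of $\Gamma$, and its diameter in the coordinate $\Phi$ tends to $0$.

Since the widths tend to $0$, the fiber $\pi^{-1}(y)$ is a single angle $x$. The ray of angle $x$ crosses each of these caps exactly once, so each of them encloses a tail of the ray. The ray therefore lands at $h(\zeta)$. Conversely, if the ray of angle $x$ lands at $h(\zeta)$, then $\pi(x)$ is an external angle of $\zeta$.

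So exactly $v$ rays of $f$ land at $h(\zeta)$. They cut $\mk_f\setminus\{h(\zeta)\}$ into $v$ nonempty parts. There are no more components, since a point which cuts a full continuum into at least $v+1$ components is the landing point of at least $v+1$ rays \cite[Th.~6.6]{Mc1}. \qed

\section{The key proposition}\label{sec:keyprop}

\subsection{An admissible configuration}

The \emph{orbit} of $\theta_i$ is the sequence of angles $(D_k/D_i)\theta_i$, $k\geq i$. If $\theta_i\in\Z[1/D]$, it is eventually $0$. Since $\theta_i\neq0$ in $\T$,
\begin{equation}\label{eq:noreturn}
\text{the orbit of $\theta_i$ never returns to $\theta_i$ at a later time congruent to $i$.}
\end{equation}
Here and below, congruences and residues are modulo $n$.

Choose $\theta_1\in\Z[1/D]\cap(1/3,2/3)$. Choose the other $\theta_k$ in $\Z[1/D]$, outside the orbit of $\theta_1$, with $\theta\in\OO$. Choose the vertices so that $A^j_0=\{(\theta_1-1)/d_0,\ \theta_1/d_0\}$ for all $j$. Each polygon has a single collision, at time $1$, and the configuration is admissible. So $\mathcal X\neq\emptyset$.

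In any admissible configuration, (A1) shows that $|A^j_k|$ drops by one at each collision and is otherwise constant. So polygon $j$ has $|A^j_0|-1$ collisions. Call a residue \emph{used} if it is the residue of the time of a collision. By (A3), the number of used residues is
\[1+\sum_j(|A^j_0|-2)\leq n,\]
with equality if and only if no polygon has repeated vertices.

\subsection{Admissible perturbations}

\begin{lemma}\label{lem:move}
Let $(\theta,x)$ be admissible and fix $j$. There are admissible configurations $(\theta',x')$ arbitrarily close to $(\theta,x)$ with the following properties.
\begin{itemize}
\item[(a)] If polygon $j$ has repeated vertices, it gains one distinct vertex. Otherwise, its first collision disappears, its other collision times are unchanged, and it gains a collision at an arbitrarily large time.
\item[(b)] Every vertex moves, and the displacements in polygon $j$ are arbitrarily small compared with those in the other polygons.
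\end{itemize}
\end{lemma}

\begin{proof}
A \emph{cluster} of polygon $l$ at time $k$ is a maximal set of indices $a$ for which the $D_kx^l_a$ coincide. Two clusters of a polygon are nested or disjoint. At a collision at time $k$, two clusters merge. The \emph{left} one comes from the endpoint $y$ of a sector $[y,y+1/d_{k-1}]$, and the \emph{right} one from the other endpoint.

\smallskip
\emph{Choice of signs.} In each polygon we select a cluster $C$ and split it into nonempty parts $C^+$ and $C^-$. We also select a residue $i$. To \emph{open} a collision means to take for $C^+$ its left cluster and for $C^-$ its right cluster.
\begin{itemize}
\item In each polygon $l\neq j$, we open the last collision.
\item If polygon $j$ has repeated vertices, we split arbitrarily a cluster at time $0$ with at least two elements, and we let $i$ be an unused residue.
\item Otherwise, we open the first collision of polygon $j$, and we let $i$ be its residue. This collision is not the last one, since $v_j\geq3$.
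\end{itemize}
The collisions which are not opened are \emph{kept}. Each used residue other than $i$ carries exactly one kept collision, and $i$ carries none.

Give the sign $\pm$ to the indices of $C^\pm$. By (A2), any other index joins the cluster containing $C$ at some later collision. Give it the sign $+$ if it then belongs to the left cluster, and the sign $-$ otherwise.

\smallskip
\emph{The perturbation.} Choose integers $M_l\equiv i$, all equal to $M$ for $l\neq j$, with $M$ and $M_j-M$ large. Set
\[\eps_l^-:=\frac{\theta_i-1}{D_{M_l}}<0<\eps_l^+:=\frac{\theta_i}{D_{M_l}}.\]
Move each vertex $x^l_a$ by $\eps^l_a:=\eps_l^\pm$, according to its sign. This defines $x'$ and gives (b).

At a kept collision $(l,k)$, we have
\begin{equation}\label{eq:kept}
\min_{a\text{ left}}\eps^l_a=\max_{a\text{ right}}\eps^l_a.
\end{equation}
Indeed, if the left cluster contains $C$, both sides equal $\eps_l^-$. If the right cluster contains $C$, both equal $\eps_l^+$. Otherwise, all indices of the two clusters have the same sign.

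Let $\theta_k'-\theta_k$ be $D_k$ times the common value in \eqref{eq:kept}. Set $\theta_i':=\theta_i$. Move any remaining $\theta_k$ by a small nonzero element of $\Z[1/D]$. Then $\theta'\in\OO$, its entries lie in $\Z[1/D]$, and $\theta'_k\neq\theta_k$ for $k\not\equiv i$.

\smallskip
\emph{Verification.} Fix $k_1$, independent of the $M_l$, such that $A^l_{k_1}=\{0\}$ for all $l$. We check (A1) at time $k-1$, and look for collisions at time $k$, in three ranges.

First, let $1\leq k\leq k_1$. If $(l,k)$ was not a collision, $A^l_{k-1}$ was interior to a sector, and it remains so. If it was a collision, the endpoints of the sector move by $(\theta'_k-\theta_k)/d_{k-1}$, while the points move by $D_{k-1}\eps^l_a$. At a kept collision, \eqref{eq:kept} shows that the new set lies in the new sector and contains both endpoints. At an opened collision,
\[D_k\eps_l^-<\theta_k'-\theta_k<D_k\eps_l^+,\]
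because the middle term is $0$ if $l=j$, and is $D_{N_j}\eps_j^\pm$ if $l\neq j$. So the new set is interior to the new sector.

Second, let $k_1<k\leq M_l$. At time $k-1$, the new polygon is $\{D_{k-1}\eps_l^-,D_{k-1}\eps_l^+\}$. The sector containing $0$ is $[(\theta'_k-1)/d_{k-1},\ \theta'_k/d_{k-1}]$. If $k<M_l$, then $|D_k\eps_l^\pm|<1/3$, and the two points are interior to this sector. If $k=M_l$, they are its endpoints.

Third, for $k>M_l$, the new polygon is a single point following the orbit of $\theta_i$. This orbit is a finite set which does not depend on the perturbation. For $k\not\equiv i$ it does not contain $\theta'_k$, which is a small nonzero perturbation of $\theta_k$. For $k\equiv i$ there is no collision, by \eqref{eq:noreturn}.

So the new collisions are the kept ones and the $(l,M_l)$. This gives (A2), (A3) and (a).
\end{proof}

\begin{lemma}\label{lem:slide}
Let $(\theta,x)$ be admissible, with no repeated vertices in any polygon, and let $\eta\in\Z[1/D]$ be small. Add $\eta/D_{N_l}$ to the vertices of each polygon $l$. For each collision $(l,k)$, add $D_k\eta/D_{N_l}$ to $\theta_k$. The resulting configuration is admissible.
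\end{lemma}

\begin{proof}
All residues are used, and all last collisions prescribe the same displacement $\eta$. So the new $\theta'$ is well defined. Up to time $N_l$, polygon $l$ keeps the same collisions and satisfies (A1). At a collision it moves together with its sector, and otherwise it stays interior to a sector.

Afterwards, it follows the orbit of $\theta'_{N_l}$. Suppose that this orbit meets $\theta'_k$ at a later time $k$. The residue of $k$ is used, so the orbit of $\theta'_k$ reaches $\theta'_{N_l}$ at a time congruent to $N_l$. This contradicts \eqref{eq:noreturn}. So there is no new collision.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}

Each of the three properties is a countable intersection of open conditions. By Baire's theorem, it suffices to achieve each condition by a small admissible perturbation of any admissible configuration.

For (1), fix $j$ and $k$, and apply Lemma~\ref{lem:move} repeatedly to polygon $j$. After finitely many steps, its vertices are distinct. After $v_j-1$ more steps, all its collisions occur later than $k$. Then $|A^j_k|=v_j$.

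For (2), suppose that $D^kx^j_a=D^{k'}x^l_b$ with $j\neq l$. Apply Lemma~\ref{lem:move} to polygon $j$. By (b), the two sides move by small and different amounts, so they become distinct.

For (3), fix a vertex and an open arc $I$ with rational endpoints. The angles whose orbit meets $I$ form a dense open set. Use Lemma~\ref{lem:move} to remove all repeated vertices. Lemma~\ref{lem:slide} then lets the given vertex range over a dense subset of a small interval, so we can place it in this open set. \qed

\end{document}
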